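\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathrm T}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\br}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Counting contingency tables across the phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the number of contingency tables with Barvinok margins up to a factor $1+o(1)$, below, at and above the critical value $B_c=1+\sqrt{1+1/C}$. Above $B_c$ the answer involves the volume of the Birkhoff polytope. The main step extends the Barvinok--Hartigan formula to margins which are not smooth. We also show that for \emph{all} linear margins, the Gaussian approximation gives the logarithm of the number of tables with error at most $n^{1/2+o(1)}$, and that the exponent $1/2$ is optimal.
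\end{abstract}

\maketitle

\section{Introduction}

Asymptotic formulas tend to break down just where the objects they count change shape. Locating the breakdown is one problem, and finding the formula on the other side is another. This paper solves the second problem for a much studied family of contingency tables.

Let $\ba\in\N^m$ and $\bb\in\N^n$ have equal sums. We write $\T(\ba,\bb)$ for the number of \emph{contingency tables} with these \emph{margins}, that is, of nonnegative integer matrices with row sums $\ba$ and column sums $\bb$. The margins are \emph{$\ve$-linear} if $m$ and all $a_i,b_j$ lie in $[\ve n,n/\ve]$. Put
\[
f(x):=(x+1)\log(x+1)-x\log x,\qquad g(X):=\sum_{i,j}f(x_{ij}).
\]
The \emph{typical table} $Z$ is the maximizer of $g$ among nonnegative real matrices with margins $(\ba,\bb)$. For linear margins, Barvinok's bounds \cite{B1} give
\begin{equation}\label{eq:barv}
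\log\T(\ba,\bb)=g(Z)+O(n\log n),
\end{equation}
and the sharper bounds of \cite{BLP} have an error of the same order. A formula with relative error $o(1)$ was found by Canfield and McKay \cite{CM1} for uniform margins, and by Barvinok and Hartigan \cite{BH} for \emph{smooth} margins, where all entries of $Z$ have the same order.

Linear margins need not be smooth. For $\ba=\bb=(Bn,n,\dots,n)$, the corner entry of $Z$ is bounded if $B<1+\sqrt2$ and has order $n$ if $B>1+\sqrt2$, see \cite{B2,DLP}. Barvinok and Hartigan asked whether the number of tables jumps at this threshold \cite[\S1.1]{BH}.

Lyu and Pak \cite{LP} studied the \emph{Barvinok margins}, with $n^\delta$ sums $BCn$ and $n$ sums $Cn$, where $0<\delta<1$. Using \eqref{eq:barv}, they found the first two or three terms of $\log\T$. They deduced that Good's independence heuristic undercounts heavily when $B$ exceeds $B_c:=1+\sqrt{1+1/C}$. For fixed $B<B_c$ these margins are smooth, and Wu \cite{Wu} applied \cite{BH} to this case. For $B\ge B_c$ we know of no earlier estimate of $\log \T$ with error $o(n\log n)$.

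We reduce the error to $o(1)$, for all $B$ and all $0\le\delta<1$. The simplest case answers the question of Barvinok and Hartigan. There is no jump, and the number of tables levels off along a normal distribution function, which we denote by $\mathcal N$.

\begin{corollary}\label{cor:intro}
Let $\ba=\bb=(A,n,\dots,n)\in\N^{n+1}$, where $(1+\sqrt2)n-O(\sqrt n)\le A\le O(n)$. Let $\T_n$ be the number of $n\times n$ tables with all margins $n$. Then
\[
\frac{\T(\ba,\bb)}{\T_n}\,\sim\,
\frac{(2+\sqrt2)^{2n}\,\ee^{-(5+2\sqrt2)/4}}{\sqrt{4\pi(4+3\sqrt2)\,n}}\;
\mathcal N\!\left(\frac{A-(1+\sqrt2)n}{\sqrt{(4+3\sqrt2)\,n/2}}\right).
\]
\end{corollary}

The proofs start from the Fourier integral of \cite{BH}. Following Ball \cite{Ball} and Barvinok and Rudelson \cite{BR}, we bound the integral of the absolute value by the Brascamp--Lieb inequality. Our main observation is that, under a condition on effective resistances, this bound is sharp up to a factor $1+o(1)$. This removes the need for smoothness. For arbitrary linear margins the integral can have heavy cancellation, which we control by analytic continuation and log-concavity.

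\section{Main results}

Let $Z$ be a nonnegative $m\times n$ matrix. We regard its cells $e=(i,j)$ as the edges of the complete bipartite graph on the set $V$ of rows and columns, with conductances $w_e:=z_e(1+z_e)$. Put $d:=m+n-1$ and
\[
\Delta(Z):=\sum_{\text{spanning trees }\mathcal S}\ \prod_{e\in\mathcal S}w_e,\qquad
\Gamma(Z):=(2\pi)^{-d/2}\Delta(Z)^{-1/2}.
\]
When $Z$ is the typical table, $\ee^{g(Z)}\Gamma(Z)$ is the \emph{Gaussian approximation} of \cite{BH}.

\subsection{Barvinok margins}
Let $\T_{n,k}(B,C)$ count the square tables of size $k+n$ in which $k$ rows and $k$ columns have sum $BCn$, and the others have sum $Cn$. These sums are integers. We let $B$ and $C$ vary with $n$ in a fixed compact subset of $(0,\infty)$, which covers both rounding and the critical window. The margins of \cite{LP} have $k=\lfloor n^\delta\rfloor$.

The typical table equals $z_2$ on the $k\times k$ \emph{corner}, $z_0$ on the $n\times n$ \emph{bulk}, and $z_1$ on the two \emph{sides}. These numbers are the positive solution of
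\begin{equation}\label{eq:z}
kz_2+nz_1=BCn,\qquad kz_1+nz_0=Cn,\qquad
\Bigl(1+\frac1{z_0}\Bigr)\Bigl(1+\frac1{z_2}\Bigr)=\Bigl(1+\frac1{z_1}\Bigr)^2.
\end{equation}
Put $w_i:=z_i(1+z_i)$ and $t:=kw_2/(nw_1)$. Then $g(Z)=n^2f(z_0)+2knf(z_1)+k^2f(z_2)$, and we check in \S\ref{ss:field} that
\begin{equation}\label{eq:Delta}
\Delta(Z)=w_0\,(nw_1)^{2k}\,(nw_0+kw_1)^{2n-2}\,(1+t)^{2k-2}\Bigl(1+2t+\frac{kw_1}{nw_0}\,t\Bigr).
\end{equation}
Let $\mathcal U_k\in\R^{2k}$ be the vector of row and column sums of a $k\times k$ matrix of independent standard exponential variables, minus its mean. Define
\begin{align*}
\Theta_k(t)&:=(1+t)^{k-1}\sqrt{1+2t}\ \,\E\exp\Bigl(-\frac{t}{2k}|\mathcal U_k|^2\Bigr),\\
\Theta_\infty(t)&:=\exp\Bigl(3\rho^2-\frac23\rho^3-\frac{4\rho^3}{1+\rho}\Bigr),\qquad\text{where }\rho=\frac t{1+t}.
\end{align*}

\begin{theorem}[Main theorem]\label{thm:main}
Let $n\to\infty$ and $1\le k=o(n)$. Then, uniformly in $B$ and $C$,
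\[
\T_{n,k}(B,C)\,\sim\,\ee^{g(Z)}\,\Gamma(Z)\,\exp\Bigl(\frac13-\frac1{6C(C+1)}\Bigr)\cdot
\begin{cases}\Theta_k(t)&\text{if $k$ is fixed,}\\ \Theta_\infty(t)&\text{if $k\to\infty$.}\end{cases}
\]
\end{theorem}

The parameter $t$ passes from $0$ to $\infty$ in a window $|B-B_c|=O(\sqrt{k/n})$, see \eqref{eq:window}. Beyond this window the formula simplifies. Write
\[
y:=B_cC,\qquad w_*:=y(1+y),\qquad w:=C(1+C).
\]
Let $v_k$ be the volume of the polytope of doubly stochastic $k\times k$ matrices, with the upper left $(k-1)^2$ entries as coordinates, and $v_1=1$.

\begin{corollary}\label{cor:super}
\textup{(i)} If $\liminf(B-B_c)>0$ and $1\le k=o(n)$, then
\begin{align*}
\log\T_{n,k}(B,C)={}&f(C)n^2+2kn\log(1+y)+k^2\Bigl[\log\frac{(B-B_c)Cn}{k}+1-\frac{y^2}{2w}\Bigr]\\
&-n\log(2\pi wn)+O\bigl(k^3/n+k\log n\bigr).
\end{align*}
\textup{(ii)} If in addition $k=o(n^{1/3})$, then
\begin{equation}\label{eq:closed}
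\frac{\T_{n,k}(B,C)}{\T_{n,0}(B,C)}\,\sim\,
v_k\,\bigl((B-B_c)Cn\bigr)^{(k-1)^2}\,\frac{(1+y)^{2kn}}{\sqrt{4\pi knw_*}}\,
\exp\Bigl(-\frac k{C+1}-\frac{k^2y^2}{2w}\Bigr).
\end{equation}
\textup{(iii)} If $k=1$ and $(B-B_c)\sqrt n$ is bounded below, then \eqref{eq:closed} holds with the extra factor $\mathcal N\bigl((B-B_c)C\sqrt{2n/w_*}\,\bigr)$ on the right.
\end{corollary}

Corollary~\ref{cor:intro} is part (iii) with $C=1$. The first two terms in (i) are those of \cite[Thm~2.1(ii)]{LP}. The third has order $n^{2\delta}\log n$, so for $\delta>1/2$ the error term $O(n^{2\delta}+n\log n)$ stated there needs an extra logarithm.

\subsection{Beyond smooth margins}\label{ss:general}
Fix a vertex $o\in V$. For $x\in\R^V$ with $x_o=0$, put $\theta_e:=x_i-x_j$ and $Q(x):=\sum_ew_e\theta_e^2$. Let $x$ be Gaussian with density proportional to $\ee^{-Q/2}$. As in \cite{BH}, define
\[
\Phi:=\frac16\sum_ew_e(1+2z_e)\theta_e^3,\qquad \mu:=\E\Phi^2,\qquad
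\nu:=\frac1{24}\sum_ew_e(1+6w_e)\,\E\theta_e^4.
\]
The \emph{leverage} of a cell is $\tau_e:=w_e\E\theta_e^2$, its conductance times the effective resistance between its ends. Put
\[
\tau:=\max_e\tau_e,\qquad \Lambda:=\sum_e\tau_e^2.
\]

\begin{theorem}\label{thm:BH}
For every $\ve>0$ there is $K$ with the following property. If the typical table $Z$ of $\ve$-linear margins satisfies $\ee^{K\Lambda}\sqrt\tau\le1$, then
\begin{equation}\label{eq:BH}
\left|\frac{\T(\ba,\bb)}{\ee^{g(Z)}\,\Gamma(Z)\,\ee^{\nu-\mu/2}}-1\right|\le \ee^{K\Lambda}\sqrt\tau.
\end{equation}
\end{theorem}

Smooth linear margins have $\Lambda=O(1)$ and $\tau=O(1/n)$, so for them we recover \cite[Thm~1.3]{BH}. The following case needs no hypothesis on $Z$.

\begin{corollary}\label{cor:sym}
Let $\ba=\bb$ be $\ve$-linear and take a bounded number of distinct values, the largest of which occurs $k\to\infty$ times. Then the left side of \eqref{eq:BH} is $O(k^{-1/2})$. Moreover, a uniformly random table $X$ with these margins satisfies
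\[
\max_e\ \sup_{l\in\N}\ \Bigl|\,\PP(X_e\ge l)-\Bigl(\frac{z_e}{1+z_e}\Bigr)^l\,\Bigr|\to0.
\]
\end{corollary}

For Barvinok margins with fixed $B>B_c$ and $0<\delta<1$, we have $z_2\sim(B-B_c)Cn^{1-\delta}$, and $X_{11}/z_2$ therefore has an exponential limit law. This was proved in \cite{DLP} for $\delta>1/2$. For $\delta<1/2$ it disproves the normal limit law proposed in \cite[Conj.~3.2]{DLP}.

\subsection{All linear margins}
Our last result improves \eqref{eq:barv} with no further hypothesis.

\begin{theorem}\label{thm:all}
Fix $\ve>0$. For all $\ve$-linear margins,
\[
\log\T(\ba,\bb)=g(Z)+\log\Gamma(Z)+O\bigl(\sqrt n\,\log^6n\bigr).
\]
If $\ve$ is small enough, the error term cannot be replaced by $o(\sqrt n)$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:BH}}

Throughout, $n$ is large, and $c,K$ are positive constants which depend only on $\ve$ and may change between occurrences. We write $\partial X\in\R^V$ for the margins of a matrix $X$, and $\chi_e$ for the margins of the matrix with a single $1$ in the cell $e$. A vector $u\in\R^V$ is \emph{balanced} if its row and column parts have equal sums. For such $u$, put
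\[
\ell_u(x):=\sum_{\text{rows }i}u_ix_i-\sum_{\text{columns }j}u_jx_j,\qquad\text{so that }\ \ell_{\chi_e}=\theta_e.
\]
Given a nonnegative matrix $Z$, let $Y$ have independent geometric entries with means $z_e$. Thus $\PP(Y_e\ge l)=q_e^l$, where $q_e:=z_e/(1+z_e)$. For balanced $u$ with $\partial Z+u$ integral, define
\[
p(u):=\PP(\partial Y=\partial Z+u).
\]

\begin{lemma}\label{lem:typ}
Let $Z$ be the typical table of $\ve$-linear margins.

\textup{(i)} There is $\gamma\in(0,K]^V$ with $f'(z_{ij})=\gamma_i+\gamma_j$. In particular, $c\le z_e\le Kn$.

\textup{(ii)} For every $s>0$, the cells with $z_e\ge s$ meet at most $Kn/s$ rows and columns.

\textup{(iii)} We have $\T(\partial Z+u)=\ee^{g(Z)+\langle\gamma,u\rangle}p(u)$. This remains true if some entries of $Z$ are replaced by zeros and we count only tables vanishing there.
\end{lemma}

\begin{proof}
Note that $f'(x)=\log(1+1/x)>0$. Since $f'(0)=\infty$, the maximizer is positive, and $\gamma$ is the vector of Lagrange multipliers. Normalize it so that its minima over rows and over columns agree. Then $\gamma>0$. Every row and column has an entry at least $\ve^2$, so $\gamma\le K$.

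The row with the least $\gamma_i$ contains the largest entry of every column, and its sum is at most $n/\ve$. This and the transposed argument give (ii). Part (iii) follows from $\PP(Y_e=l)=\exp\bigl(-f(z_e)-(l-z_e)f'(z_e)\bigr)$.
\end{proof}

Call $Z$ \emph{admissible} if $\ve n\le m\le n/\ve$, its nonzero entries lie in $[\ve,n/\ve]$, and every row and column has at most $n^{2/3}$ zeros. Typical tables of linear margins are admissible after decreasing $\ve$.

We use standard facts on electrical networks, see \cite[Ch.~2, 4]{LyP}. In an admissible network, any two vertices are joined by $cn$ edge-disjoint paths of length at most three. By Rayleigh monotonicity,
\begin{equation}\label{eq:res}
\E(x_v-x_{v'})^2\le K/n,\qquad \tau_e\le Kw_e/n.
\end{equation}
By Kirchhoff's theorems, $\Delta$ is the determinant of $Q$, and $\tau_e$ is the probability that $e$ belongs to the weighted random spanning tree. Hence, for every set of cells $H$,
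\begin{equation}\label{eq:kirch}
\tau_e=\frac{\partial\log\Delta}{\partial\log w_e},\qquad \sum_e\tau_e=d,\qquad
\sum_{e\in H}\tau_e\le\#\{\text{vertices met by }H\}.
\end{equation}
In particular, $\tau\ge1/n$ and $\Lambda\ge d^2/(mn)\ge1$.

For the nonzero cells, put $\xi_e:=\sqrt{w_e}\,\theta_e$. Since $Q=\sum\xi_e^2$, the matrix $\Pi_{ee'}:=\E\xi_e\xi_{e'}$ is an orthogonal projection. Thus
\begin{equation}\label{eq:proj}
\sum_{e'}\Pi_{ee'}^2=\tau_e,\qquad |\Pi_{ee'}|\le\sqrt{\tau_e\tau_{e'}}\le\tfrac12(\tau_e+\tau_{e'}).
\end{equation}
The numbers $\kappa_e:=\sqrt{4+1/w_e}$ and $\kappa'_e:=6+1/w_e$ are bounded. We have the orthogonal decomposition $\Phi=\Phi_1+\Phi_3$, where $\Phi_1:=\frac12\sum\kappa_e\tau_e\xi_e$ and $\Phi_3:=\frac16\sum\kappa_e(\xi_e^3-3\tau_e\xi_e)$. Wick's formula gives
\begin{equation}\label{eq:wick}
\nu=\frac18\sum_e\kappa'_e\tau_e^2,\qquad \Var\Phi_3=\frac16\sum_{e,e'}\kappa_e\kappa_{e'}\Pi_{ee'}^3.
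\end{equation}
By \eqref{eq:proj} and $\|\Pi\|\le1$, the terms of $\Phi$ indexed by any set $H$ satisfy
\begin{equation}\label{eq:mu}
\Var\Bigl(\sum_{e\in H}\kappa_e\xi_e^3\Bigr)\le K\sum_{e\in H}\tau_e^2.
\end{equation}
In particular, $\mu\le K\Lambda$. The following local limit theorem is proved in Section~\ref{sec:llt}.

\begin{lemma}\label{lem:llt}
Let $Z$ be admissible with $\tau\le1/9$. The following hold uniformly in $u$.

\textup{(i)} We have $p(u)\le2\,\Gamma(Z)\,\ee^{K\Lambda}$.

\textup{(ii)} If $\Lambda\tau\le1$, then
\[
p(u)=\Gamma(Z)\,\ee^{\nu}\Bigl[\exp\bigl(-\tfrac12\Var(\Phi+\ell_u)\bigr)+O\bigl(\Lambda\sqrt\tau\bigr)\Bigr].
\]

\textup{(iii)} Suppose all $z_e\le1/\ve$. Let $h\in\R^V$ with $\|h\|_\infty\le c$, and put $h_e:=h_i+h_j$. Then
\[
p(u)\le K\,\Gamma(Z)\exp\Bigl(-\langle h,u\rangle+\frac12\sum_ew_eh_e^2+K\sum_e|h_e|^3+K\|h\|_1\Bigr).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:BH}]
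Recall that $\Lambda\ge1$ and $\tau\ge1/n$. If the constant in the theorem is large, the hypothesis therefore forces $n$ to be large, $\tau\le1/9$ and $\Lambda\tau\le1$. Apply Lemmas~\ref{lem:typ}(iii) and~\ref{lem:llt}(ii) with $u=0$. The relative error is $O(\ee^{\mu/2}\Lambda\sqrt\tau)$, and $\mu=O(\Lambda)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sym}]
By uniqueness $Z$ is symmetric, so row $i$ and column $i$ have the same $\gamma_i$. Equal margins have equal $\gamma_i$, and larger margins have smaller $\gamma_i$.

For a cell $e=(i,j)$, let $N_e$ be the number of indices $l$ with $\gamma_l\le\max(\gamma_i,\gamma_j)$. These indices span an $N_e\times N_e$ block containing $e$. Since $w_{ij}$ is within constant factors of $(\gamma_i+\gamma_j)^{-2}$, all conductances in this block are at least $cw_e$. An edge of $K_{N,N}$ has effective resistance less than $2/N$. Hence $\tau_e\le K/N_e\le K/k$. The numbers $N_e$ take boundedly many values, and a value $N$ is taken by at most $N^2$ cells. So $\Lambda=O(1)$, and Theorem~\ref{thm:BH} applies.

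Next, by Lemma~\ref{lem:typ}(iii),
\[
\PP(X_e\ge l)=\frac{\T(\partial Z-l\chi_e)}{\T(\partial Z)}=q_e^l\,\frac{p(-l\chi_e)}{p(0)}.
\]
By Lemma~\ref{lem:llt}(ii), the last ratio is bounded. It is $1+o(1)$ for $l\le\tau^{-1/4}\sqrt{w_e}$, because then $\Var(l\theta_e)\le\sqrt\tau$. For larger $l$ we have $q_e^l=o(1)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

By \eqref{eq:z} and Lemma~\ref{lem:typ}, the numbers $z_0,z_1$ lie in $[c,K]$, and $z_0=C+O(k/n)$. Put $\beta:=\frac13-\frac1{6w}$.

\subsection{The Gaussian field}\label{ss:field}
There are four classes of vertices, two of size $k$ and two of size $n$. The total conductance at a vertex is $D=kw_2+nw_1$ in the former and $D=nw_0+kw_1$ in the latter. Write $x_v$ as the mean of $x$ over its class plus a deviation $\zeta_v$. Then $Q$ is the sum of $\sum_vD\zeta_v^2$ and a form in the class means. The latter is the form of a $4$-cycle with conductances $k^2w_2$, $knw_1$, $n^2w_0$, $knw_1$.

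The Laplacian thus has the two values of $D$ as eigenvalues, with multiplicities $2k-2$ and $2n-2$. By the matrix-tree theorem, $\Delta$ is the product of these eigenvalues and the spanning tree polynomial of the $4$-cycle, divided by $k^2n^2$. This is \eqref{eq:Delta}. Also, the deviations in a class of size $s$ have covariances $(\delta_{vv'}-1/s)/D$. They are independent of the other deviations and of the differences of class means.

Consider a diagonal block of size $s\in\{k,n\}$ and conductance $\bar w\in\{w_2,w_0\}$. Let $\rho:=s\bar w/D$, and let $\sigma$ be the leverage of the corresponding edge of the $4$-cycle. For cells $e=(i,j)$ and $e'=(i',j')$ of this block,
\[
\Pi_{ee'}=\frac\rho s\Bigl(\delta_{ii'}+\delta_{jj'}-\frac2s\Bigr)+\frac\sigma{s^2}.
\]
Hence $\tau_e=2\rho/s+O(s^{-2})$. Summing over the block, $\sum\Pi_{ee'}=s^2\sigma$ and $\sum\Pi_{ee'}^3=2\rho^3+O(1/s)$. By \eqref{eq:wick}, the block by itself contributes to $\nu-\mu/2$ the amount
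\begin{equation}\label{eq:block}
\Bigl(3+\frac1{2\bar w}\Bigr)\rho^2-\Bigl(4+\frac1{\bar w}\Bigr)\Bigl(\frac{\rho^3}6+\frac{\rho^2\sigma}2\Bigr)+O\Bigl(\frac1s\Bigr).
\end{equation}
For the bulk, $\rho\to1$ and $\sigma\to1$, so \eqref{eq:block} equals $\beta+o(1)$. On the sides, $\sum\tau_e^2=O(k/n)$ by \eqref{eq:res}. So by \eqref{eq:wick} and \eqref{eq:mu}, the sides contribute $o(1)$ whenever $\Lambda=O(1)$.

\subsection{A growing corner}
Let $k\to\infty$. By Corollary~\ref{cor:sym} and its proof, $\Lambda=O(1)$ and it remains to compute $\nu-\mu/2$. For the corner,
\[
\rho=\frac t{1+t},\qquad \sigma=\frac{2t}{1+2t}+o(1)=\frac{2\rho}{1+\rho}+o(1),\qquad \frac\rho{w_2}\le\frac k{nw_1}=o(1).
\]
So \eqref{eq:block} equals $\log\Theta_\infty(t)+o(1)$.

It remains to bound the covariance of the corner and bulk parts of $\Phi$. In the $4$-cycle the bulk edge has leverage $1-o(1)$. By \eqref{eq:proj}, the off-diagonal entries in its row of the projection matrix of the $4$-cycle are $o(1)$. Hence $\Pi_{ee'}=o(1/(kn))$ for $e$ in the corner and $e'$ in the bulk. The covariance is at most
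\[
K\sum_{e,e'}\bigl(\tau_e\tau_{e'}|\Pi_{ee'}|+|\Pi_{ee'}|^3\bigr)=o(1)
\]
in absolute value, since there are $k^2n^2$ terms, $\tau_e=O(1/k)$ and $\tau_{e'}=O(1/n)$. This proves the second case of the theorem.

\subsection{A fixed corner}
Now $k$ is fixed, and constants may depend on it. After one coordinate is deleted, $\mathcal U_k$ has a bounded density on $\R^{2k-1}$. This density is continuous at $0$, where it equals $\ee^{-k^2}k^{(k-1)^2}v_k$. In these coordinates, $\int\exp(-t|u|^2/2k)\,du=(2\pi k/t)^{k-1/2}/\sqrt{2k}$. Therefore $\Theta_k$ extends to a positive continuous function on $[0,\infty]$, with
\begin{equation}\label{eq:Thetainf}
\Theta_k(\infty)=(2\pi)^{k-1/2}\,\ee^{-k^2}\,k^{k^2-k}\,v_k.
\end{equation}

Let $Z^\circ$ be $Z$ with the corner replaced by zeros, and mark the associated quantities by~$\circ$. The computations of \S\ref{ss:field} apply with $w_2=0$. They give $\tau^\circ=O(1/n)$, $\Lambda^\circ=O(1)$ and $\nu^\circ-\mu^\circ/2=\beta+o(1)$.

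Let $u$ be balanced and supported on the $2k$ vertices of the corner, and let $\bar u$ be the sum of its row part. By \S\ref{ss:field}, in the network $Z^\circ$ we have
\[
\Var\ell_u=\frac{|u|^2}{nw_1}+\frac{\bar u^2}{n^2w_0},
\]
while $\Cov(\theta_e,\ell_u)$ is $O(|u|/n)$ on the sides and $O(|u|/n^2)$ in the bulk. Hence $\Cov(\Phi,\ell_u)=\Cov(\Phi_1,\ell_u)=O(|u|/n)$. By Lemma~\ref{lem:llt}(ii), the difference
\[
R(u):=\frac{p^\circ(-u)}{\Gamma(Z^\circ)}-\ee^\beta\exp\Bigl(-\frac{|u|^2}{2nw_1}\Bigr)
\]
is $o(1)$ uniformly in $u$. Lemma~\ref{lem:llt}(iii), with $h_v=\pm n^{-1/2}$ on these $2k$ vertices and $h_v=0$ elsewhere, gives $|R(u)|\le K\ee^{-|u|/\sqrt n}$. The geometric mean of the two bounds is $|R(u)|\le o(1)\,\ee^{-|u|/(2\sqrt n)}$.

Now let $u$ be the random vector of centered margins of the corner of $Y$, so that $p(0)=\E\,p^\circ(-u)$. It lies in a translate of a fixed lattice of rank $2k-1$. Once the other corner entries are given, $u$ determines the first row and column of the corner. So $u$ takes each value with probability at most $(1+z_2)^{-(2k-1)}$. Since $t\le K(1+z_2)^2/n$,
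\begin{equation}\label{eq:small}
\E\,\ee^{-|u|/(2\sqrt n)}\le K(1+t)^{-(k-1/2)}.
\end{equation}

The corner entries can be realized as $\lfloor\mathcal E_e/f'(z_2)\rfloor$, where the $\mathcal E_e$ are standard exponentials. As $z_2<1/f'(z_2)<z_2+1$, this gives $u=\mathcal U_k/f'(z_2)+O(1)$. Replacing $u$ by $\mathcal U_k/f'(z_2)$ changes $\exp(-|u|^2/2nw_1)$ by $O(n^{-1/2}\ee^{-|u|/\sqrt n})$. Together with \eqref{eq:small}, this shows that
\[
\frac{p(0)}{\Gamma(Z^\circ)}=\frac{\ee^\beta\,\Theta_k(t')}{(1+t')^{k-1}\sqrt{1+2t'}}+o\bigl((1+t)^{-(k-1/2)}\bigr),
\qquad t':=\frac{k}{nw_1f'(z_2)^2}.
\]
Here $|t'-t|\le K(1+z_2)/n=o(1+t)$. Since $\Theta_k$ is positive and continuous on $[0,\infty]$, we may replace $t'$ by $t$ and drop the error term. Finally, \eqref{eq:Delta} gives $\Gamma(Z^\circ)\sim\Gamma(Z)(1+t)^{k-1}\sqrt{1+2t}$. Thus $p(0)\sim\Gamma(Z)\ee^\beta\Theta_k(t)$, which proves the theorem. \qed

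\begin{proof}[Proof of Corollary~\ref{cor:super}]
In all three parts, $s:=(BC-y)\sqrt{n/(kw_*)}$ is bounded below. We have $f'(C)=2f'(y)$ and $z_0<C$. So \eqref{eq:z} gives
\[
f'(z_2)\le2\bigl(f'(z_1)-f'(y)\bigr)=f'(z_2)+O(k/n),\qquad z_2=\frac nk(BC-y)+\frac nk(y-z_1).
\]
The first relation shows that $y-z_1\ge c/z_2$, and the second then gives $z_2\ge c\sqrt{n/k}$. Hence
\begin{equation}\label{eq:window}
y-z_1=\frac{w_*}{2z_2}+O\Bigl(\frac kn\Bigr),\qquad t\sim\frac{kz_2^2}{nw_*},\qquad \sqrt t-\frac1{2\sqrt t}=s+o(1+|s|).
\end{equation}
Expand $f(z_0)$ at $C$ and $f(z_1)$ at $y$, and use $f(z_2)=\log z_2+1+O(1/z_2)$. This gives
\begin{equation}\label{eq:g}
g(Z)=n^2f(C)+2kn\log(1+y)-\frac{kn(y-z_1)^2}{w_*}+k^2\Bigl(\log z_2+1-\frac{y^2}{2w}\Bigr)+O\Bigl(\frac{k^2}{z_2}+\frac{k^3}n\Bigr).
\end{equation}
In (i) and (ii) we have $z_2=(B-B_c)Cn/k+O(1)$ and $y-z_1=O(k/n)$. Part (i) follows, since $\log\Gamma(Z)=-n\log(2\pi wn)+O(k\log n)$ by \eqref{eq:Delta}.

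Next, $nw_0+kw_1=nw+kz_1(z_1-2C)+O(k^2/n)$ and $y(y-2C)=C$. So in (ii) and (iii),
\[
(nw_0+kw_1)^{n-1}\sim(nw)^{n-1}\ee^{k/(C+1)}.
\]
Theorem~\ref{thm:BH} and \eqref{eq:block} give $\T_{n,0}\sim\ee^{n^2f(C)+\beta}(2\pi)^{1/2-n}(nw)^{1-n}w^{-1/2}$, as in \cite{CM1}. Passing to subsequences, we may assume that $k$ is fixed or $k\to\infty$. With $\Theta$ the corresponding factor in Theorem~\ref{thm:main}, we get
\begin{equation}\label{eq:ratio}
\frac{\T_{n,k}}{\T_{n,0}}\sim\frac{\ee^{g(Z)-n^2f(C)-k/(C+1)}\,\Theta(t)}{(2\pi nw_1)^k(1+t)^{k-1}\sqrt{1+2t}}.
\end{equation}
In (ii) we have $t\to\infty$, and the denominator is asymptotic to $(2\pi)^k(kz_2^2)^{k-1}z_2\sqrt{2knw_*}$. Also $\Theta(t)\sim\Theta_k(\infty)$. For $k\to\infty$ this holds because $\Theta_\infty(\infty)=\ee^{1/3}$, and \eqref{eq:Thetainf} tends to $\ee^{1/3}$ by the main theorem of \cite{CM2}. Substituting \eqref{eq:g} and \eqref{eq:Thetainf} gives \eqref{eq:closed}.

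In (iii), the third term of \eqref{eq:g} is $-1/(4t)+o(1)$, and $z_2\sim\sqrt{nw_*t}$. Completing the square,
\[
\sqrt t\,\ee^{1-1/(4t)}\,\frac{\Theta_1(t)}{\sqrt{1+2t}}
=\sqrt t\,\ee^{1-1/(4t)}\int_0^\infty\ee^{-x-t(x-1)^2}dx
=\sqrt\pi\,\mathcal N\Bigl(\sqrt{2t}-\frac1{\sqrt{2t}}\Bigr).
\]
By \eqref{eq:window} this is asymptotic to $\sqrt\pi\,\mathcal N(\sqrt2\,s)$, and \eqref{eq:ratio} gives the result.
\end{proof}

\section{Proof of Lemma~\ref{lem:llt}}\label{sec:llt}

Write $\Gamma=\Gamma(Z)$, so that $\int_{\R^d}\ee^{-Q/2}dx=(2\pi)^d\Gamma$. Let
\[
\varphi_e(\theta):=\frac{\ee^{-\ii z_e\theta}}{1+z_e-z_e\ee^{\ii\theta}},\qquad F(x):=\prod_e\varphi_e(\theta_e).
\]
Fourier inversion gives
\begin{equation}\label{eq:inv}
p(u)=(2\pi)^{-d}\int_{[-\pi,\pi]^d}F\,\ee^{-\ii\ell_u}\,dx.
\end{equation}
We have $|\varphi_e(\theta)|^{-2}=1+4w_e\sin^2(\theta/2)$. For a nonzero cell, $|\theta|\le\pi$ and $\xi=\sqrt{w_e}\,\theta$,
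\begin{gather}
\ee^{-\xi^2/2}\le|\varphi_e|\le(1+4\xi^2/\pi^2)^{-1/2},\label{eq:mod}\\
\log|\varphi_e|=-\frac{\xi^2}2+\frac{\kappa'_e\xi^4}{24}+O(\xi^6),\qquad
\arg\varphi_e=-\frac{\kappa_e\xi^3}6+O(|\xi|^5).\label{eq:taylor}
\end{gather}
For $|\xi|\le c$, \eqref{eq:taylor} is Taylor's formula. For $|\xi|>c$ it holds because $\bigl|\log|\varphi_e|\bigr|\le\xi^2/2$ and $|\arg\varphi_e|\le|\xi|+\pi/2$.

\subsection{Localization}
Let $\Omega$ be the set of $x$ with $x_o=0$ and $|x_v-x_{v'}|\le1$ for all $v,v'$. By \eqref{eq:res}, its Gaussian measure is at least $1-\ee^{-cn}$. So \eqref{eq:mod} gives
\begin{equation}\label{eq:lower}
\int_\Omega|F|\ge(1-\ee^{-cn})(2\pi)^d\,\Gamma\ge n^{-Kn}.
\end{equation}
We claim that
\begin{equation}\label{eq:loc}
\int_{[-\pi,\pi]^d\setminus\Omega}|F|\le\ee^{-cn}\int_\Omega|F|.
\end{equation}
This is a clustering argument of a familiar kind, cf.\ \cite{IIM}. By rotation invariance we may release $x_o$ and work on $(\R/2\pi\mathbb Z)^V$. Then $\Omega$ becomes the set of configurations contained in an arc of length~$1$.

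Call a cell \emph{long} if its ends are more than $1/30$ apart. If there are more than $n^{7/4}$ long cells, then $|F|\le\exp(-cn^{7/4})$, which is negligible by \eqref{eq:lower}. Otherwise there are a row and a column, each with $O(n^{3/4})$ long cells, whose common cell is not long. Then all but $O(n^{3/4})$ coordinates lie within $1/10$ of a point $x_*$, which we can take from a fixed finite set.

Let $S$ be the set of vertices farther than $1/2$ from $x_*$. It is nonempty when $x\notin\Omega$. Move the coordinates in $S$ to arbitrary points within $1/10$ of $x_*$, obtaining $x'\in\Omega$. At each $v\in S$, all but $O(n^{3/4})$ cells are nonzero and shrink from length at least $2/5$ to length at most $1/5$. Each of these multiplies $|F|$ by at least $1+c$. Each other cell at $v$ multiplies $|F|$ by at least $n^{-K}$. Hence $|F(x)|\le\ee^{-cn|S|}|F(x')|$. Averaging over $x'$, we see that a given pair $(x_*,S)$ contributes at most $(10\pi\ee^{-cn})^{|S|}\int_\Omega|F|$. Summing over these pairs gives \eqref{eq:loc}.

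\subsection{The absolute value}
Choose linear coordinates $G\in\R^d$ with $Q=|G|^2$. Then $\xi_e=\langle\mathbf v_e,G\rangle$, where $\sum\mathbf v_e\mathbf v_e^{\mathsf T}=I$ and $|\mathbf v_e|^2=\tau_e$. Ball's form of the Brascamp--Lieb inequality \cite{Ball} states that for such vectors and any nonnegative measurable functions $f_e$,
\[
\int_{\R^d}\prod_ef_e\bigl(\xi_e/\sqrt{\tau_e}\bigr)^{\tau_e}dG\le\prod_e\Bigl(\int_\R f_e\Bigr)^{\tau_e}.
\]
Since $\sum\tau_e=d$, it follows that for nonnegative functions $\psi_e$,
\begin{equation}\label{eq:BL}
\frac1{(2\pi)^d\,\Gamma}\int\prod_e\psi_e(\xi_e)\,dx\le\prod_eI_e^{\tau_e},\qquad
I_e:=\frac1{\sqrt{2\pi}}\int_\R\psi_e(\sqrt{\tau_e}\,s)^{1/\tau_e}\,ds.
\end{equation}

Take $\psi_e(\xi)=|\varphi_e(\theta)|$ for $|\theta|\le1$, and zero otherwise. For $|s|\le\tau_e^{-1/4}$, by \eqref{eq:taylor} the integrand of $I_e$ is at most
\[
\ee^{-s^2/2}\Bigl(1+\frac{\kappa'_e\tau_es^4}{24}+K\tau_e^2(s^6+s^8)\Bigr).
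\]
The function $(1+c\tau s^2)^{-1/(2\tau)}$ increases with $\tau$. Hence \eqref{eq:mod} and $\tau_e\le1/9$ give
\begin{equation}\label{eq:tail}
|\varphi_e|^{1/\tau_e}\le K|s|^{-9},
\end{equation}
so the range $|s|>\tau_e^{-1/4}$ contributes $O(\tau_e^2)$. Thus $I_e\le1+\kappa'_e\tau_e/8+K\tau_e^2$. Comparing with \eqref{eq:wick}, we obtain the key estimate
\begin{equation}\label{eq:key}
\int_\Omega|F|\le(2\pi)^d\,\Gamma\,\ee^{\nu+K\Lambda\tau}.
\end{equation}
Together with \eqref{eq:inv} and \eqref{eq:loc}, this proves part (i).

Now assume $\Lambda\tau\le1$, and put $\Psi:=\log|F|+Q/2-\nu$ on $\Omega$. By Wick's formula and \eqref{eq:proj},
\[
\Var\Bigl(\sum_e\kappa'_e\xi_e^4\Bigr)\le K\sum_{e,e'}\tau_e\tau_{e'}\Pi_{ee'}^2\le K\Lambda\tau,\qquad \sum_e\E\xi_e^6\le K\Lambda\tau.
\]
So $\E|\Psi|\mathbf 1_\Omega\le K\sqrt{\Lambda\tau}$ by \eqref{eq:taylor}. On the other hand, \eqref{eq:key} says that $\E\,\ee^\Psi\mathbf 1_\Omega\le1+K\Lambda\tau$. Using $|a-1|=a-1+2(1-a)^+$ and $(1-\ee^\Psi)^+\le|\Psi|$, we get
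\[
\E\bigl|\ee^\Psi\mathbf 1_\Omega-1\bigr|\le K\sqrt{\Lambda\tau}.
\]
By \eqref{eq:taylor}, the argument of $F$ on $\Omega$ is $-\Phi+O(\sum|\xi_e|^5)$, and $\sum\E|\xi_e|^5\le K\Lambda\sqrt\tau$. We conclude that
\begin{equation}\label{eq:almost}
p(u)=\Gamma\,\ee^\nu\bigl[\E\,\ee^{-\ii W}+O(\Lambda\sqrt\tau)\bigr],\qquad W:=\Phi+\ell_u.
\end{equation}

\subsection{The phase}
We use Stein's method, as in \cite{NP}. Write $W=W_1+\Phi_3$ with $W_1$ linear, and put $\sigma^2:=\Var W$. Gradients are taken in $G$. Let $A$ be the covariance matrix of $\nabla\Phi_3$. For a vector $b$, put $b_e:=\langle b,\mathbf v_e\rangle$. By \eqref{eq:proj},
\[
\langle b,Ab\rangle=\frac12\sum_{e,e'}\kappa_e\kappa_{e'}b_eb_{e'}\Pi_{ee'}^2\le K\sum_eb_e^2\tau_e\le K\tau|b|^2.
\]
Also $\tr A=3\Var\Phi_3\le K\Lambda$, so $\tr A^2\le K\Lambda\tau$.

The coordinates of $\nabla\Phi_3$ have the form $\langle G,M_aG\rangle-\tr M_a$, where the matrices $M_a$ are the slices of a symmetric $3$-tensor. Hence $A=2\sum_aM_a^2$, and Wick's formula gives
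\[
\Var|\nabla\Phi_3|^2=\sum_{a,b}\bigl(2A_{ab}^2+32\tr(M_a^2M_b^2)+16\tr(M_aM_bM_aM_b)\bigr)\le14\tr A^2.
\]
Here we used $\tr(M_aM_bM_aM_b)\le\tr(M_a^2M_b^2)$. Therefore the random variable
\[
\Xi:=\langle\nabla W,\nabla W_1+\tfrac13\nabla\Phi_3\rangle=|\nabla W_1|^2+\tfrac43\langle\nabla W_1,\nabla\Phi_3\rangle+\tfrac13|\nabla\Phi_3|^2
\]
has mean $\sigma^2$ and standard deviation at most $K\sqrt\tau\,(\sigma+\sqrt\Lambda)$.

Gaussian integration by parts gives $\frac d{ds}\E\,\ee^{-\ii sW}=-s\,\E\,\Xi\,\ee^{-\ii sW}$. Integrating this equation,
\[
\bigl|\E\,\ee^{-\ii W}-\ee^{-\sigma^2/2}\bigr|\le\sqrt{\Var\Xi}\int_0^1s\,\ee^{-\sigma^2(1-s^2)/2}ds
\le\sqrt{\Var\Xi}\,\min(1,\sigma^{-2})\le K\sqrt{\Lambda\tau}.
\]
With \eqref{eq:almost}, this proves part (ii).

\subsection{Tilting}
For part (iii), reweight the law of $Y$ by $\ee^{\langle h,\partial Y\rangle}$. The entries remain independent and geometric, with a bounded admissible matrix of means $Z^h$. By \eqref{eq:res}, the latter has $\tau=O(1/n)$ and $\Lambda=O(1)$. So part (i) gives
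\[
p(u)\le\ee^{-\langle h,u\rangle}\cdot\E\,\ee^{\langle h,\partial Y-\partial Z\rangle}\cdot K\,\Gamma(Z^h).
\]
The logarithm of the middle factor is $\frac12\sum w_eh_e^2+O(\sum|h_e|^3)$. By \eqref{eq:res} and \eqref{eq:kirch}, we have $|\log\Delta(Z^h)-\log\Delta(Z)|\le\frac Kn\sum|h_e|\le K\|h\|_1$. This proves the lemma. \qed

\section{Proof of Theorem~\ref{thm:all}}

Write $\br=(\ba,\bb)$ and $L:=\log n$. Put $\mathcal A(\br):=g(Z)+\log\Gamma(Z)$, where $Z$ is the typical table of~$\br$. We use two known results.

\begin{theorem}[{\cite[Thm~2.1]{BLP}}]\label{thm:BLP}
Let $X$ be a nonnegative real matrix supported on a set of cells $H$, with integer margins $\br$. The number of tables supported on $H$ with margins $\br$ is at least $\ee^{g(X)}\prod_{v:\,r_v>0}\bigl(\ee(r_v+1)\bigr)^{-1}$.
\end{theorem}

In \cite{BLP} the bound has the capacity in place of $\ee^{g(X)}$. The capacity is at least $\ee^{g(X)}$, because $q^{-x}(1-q)^{-1}\ge\ee^{f(x)}$ for $0<q<1$.

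\begin{theorem}[{\cite[Thm~1.4]{LY}}]\label{thm:LY}
For integer vectors $\br,\bs$, we have $\T(\br)^2\ge\T(\br-\bs)\,\T(\br+\bs)$.
\end{theorem}

We also need the following elementary bounds, for balanced $\br,\br'\in\N^V$:
\begin{equation}\label{eq:switch}
\T(\br)\le\T(\br+\chi_e)\le mn\,\T(\br),\qquad \T(\br')\le(mn)^{\|\br-\br'\|_1}\,\T(\br).
\end{equation}
For the first, add $1$ to the cell $e=(i,j)$. For the second, take a table with margins $\br+\chi_e$. If its entry at $e$ is positive, decrease it. Otherwise decrease some positive entries at $(i,j')$ and $(i',j)$, and increase the entry at $(i',j')$. This map is at most $mn$-to-one. The third bound follows by passing through a common upper bound of $\br$ and $\br'$.

\subsection{The upper bound}
Call a cell \emph{heavy} if $z_e>\sqrt n/L^4$. Write $Z=Z^\circ+Z^\bullet$, where $Z^\bullet$ consists of the heavy entries. By Lemma~\ref{lem:typ}(ii), the set $U$ of vertices met by heavy cells satisfies $|U|\le K\sqrt n\,L^4$. So $Z^\circ$ is admissible, and $\tau^\circ=o(1)$ by \eqref{eq:res}.

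In either network $Z$ or $Z^\circ$, the cells with $s\le z_e<2s$ have leverages at most $\min(1,Ks^2/n)$. By \eqref{eq:kirch} and Lemma~\ref{lem:typ}(ii), these leverages sum to at most $Kn/s$. Summing over dyadic $s$ gives
\begin{equation}\label{eq:dyadic}
\Lambda,\ \Lambda^\circ\le K\sqrt n,\qquad \sum_e(\tau_e^\circ)^{3/2}\le K\sqrt n\,L.
\end{equation}
We have $Q^\circ\le Q\le n^KQ^\circ$ by \eqref{eq:res}, and $Q-Q^\circ$ has rank at most $|U|$. Therefore
\[
\Gamma(Z)\le\Gamma(Z^\circ)\le n^{K|U|}\,\Gamma(Z).
\]
Conditioning on the heavy entries of $Y$ shows that $p(0)\le\sup_up^\circ(u)$. Lemma~\ref{lem:llt}(i) now gives $\log\T(\br)\le\mathcal A(\br)+K\sqrt n\,L^5$.

\subsection{The lower bound}
We first find nearby margins with many tables.

\begin{lemma}\label{lem:near}
There is a positive integer $J=J(\ve,n)\le KL$ with the following property. For all $\ve$-linear margins $\br$ there is a set $S$ of at most $K\sqrt n\,L$ cells, none of them heavy, such that $\bs:=\sum_{e\in S}\lfloor z_e/2\rfloor\chi_e$ satisfies
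\[
\log\T(\br+J\bs)\ge\mathcal A(\br)-K\sqrt n\,L^6.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the heavy cells.} By integrality of network flows, the entries of $Z^\bullet$ can be rounded up or down to an integer matrix $X$ such that $u_0:=\partial Z^\bullet-\partial X$ satisfies $\|u_0\|_\infty\le1$. The vector $u_0$ is supported on $U$. There are at most $|U|^2$ heavy cells, so Taylor's formula gives
\[
g(X)=g(Z^\bullet)-\langle\gamma,u_0\rangle+O(|U|^2L^8/n)\ge g(Z^\bullet)-K\sqrt n\,L^4.
\]
Count only the tables whose heavy part has margins $\partial X$. By Theorem~\ref{thm:BLP} and Lemma~\ref{lem:typ}(iii), every balanced integer vector $u$ satisfies
\begin{equation}\label{eq:split}
\T(\br+u)\ge\exp\bigl(g(Z)+\langle\gamma,u\rangle-K\sqrt n\,L^5\bigr)\,p^\circ(u_0+u).
\end{equation}

\emph{Step 2: cancelling the phase.} From now on $F$, $\xi_e$ and $\tau_e$ refer to $Z^\circ$, and $e$ runs over the cells which are not heavy. The \emph{norm} of a trigonometric polynomial is the sum of the absolute values of its coefficients.

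For $|a|\le1$ and $|\theta|\le1$, the series $\ee^{\ii a\theta}=\sum_j\binom aj(\ee^{\ii\theta}-1)^j$ converges geometrically. So $\ee^{\ii a\theta}$ is approximated on $[-1,1]$, within $n^{-10}$, by a trigonometric polynomial of degree at most $KL$ and norm at most $n^K$. Now consider
\[
\omega_e(\theta):=\frac{|\varphi_e(\theta)|}{\varphi_e(\theta)}=\ee^{\ii z_e\theta}\,(1-q_e\ee^{\ii\theta})^{1/2}\,(1-q_e\ee^{-\ii\theta})^{-1/2}.
\]
Apply the approximation to the fractional part of $z_e$, and truncate the binomial series of the last two factors. We obtain a trigonometric polynomial $P_e$ of degree at most $K(1+z_e)L$ and norm at most $n^K$, with $|P_e-\omega_e|\le n^{-3}$ on $[-1,1]$.

Similarly, taking one factor for each vertex of $U$, we obtain $P_0(x)$ with $|P_0-\ee^{\ii\ell_{u_0}}|\le n^{-3}$ on~$\Omega$. It has norm at most $n^{K|U|}$, and it is a combination of characters $\ee^{-\ii\ell_{u'}}$ with $u'$ balanced, integral and $\|u'\|_1\le K|U|L$. Define a polynomial in $\lambda\in\mathbb C$ by
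\[
H(\lambda):=\frac1{(2\pi)^d\,\Gamma(Z^\circ)}\int_\Omega F\,\ee^{-\ii\ell_{u_0}}\,\bigl(1+\lambda(P_0-1)\bigr)\prod_e\bigl(1+\lambda(P_e(\theta_e)-1)\bigr)\,dx.
\]
At $\lambda=1$ the integrand is $|F|(1+O(1/n))$. So $|H(1)|\ge1/2$ by \eqref{eq:lower}.

\emph{Step 3: an upper bound on $H$.} Let $\lambda$ be within distance $\eta$ of $[0,1]$, where $\eta<1$ is a small constant. Convex combinations of $1$ and $\omega_e$ have modulus at most $1$, so
\[
|1+\lambda(P_e-1)|\le(1+\eta|\omega_e-1|)(1+2n^{-3}).
\]
The factor involving $P_0$ is bounded. Put $\psi_e:=|\varphi_e|(1+\eta|\omega_e-1|)$ for $|\theta|\le1$, and zero otherwise. By \eqref{eq:taylor}, $|\omega_e-1|\le\min(2,K|\xi|^3)$. If $\eta$ is small enough, \eqref{eq:mod} and \eqref{eq:taylor} give
\[
\psi_e\le\exp(-\xi^2/2+K|\xi|^3)\qquad\text{and}\qquad\psi_e\le|\varphi_e|^{1/2}.
\]
In \eqref{eq:BL}, use the first bound for $|s|\le\tau_e^{-1/6}$. For larger $|s|$, use the second together with \eqref{eq:tail}. This gives $I_e\le1+K\sqrt{\tau_e}$. By \eqref{eq:dyadic}, we have $|H(\lambda)|\le\ee^M$ with $M:=K\sqrt n\,L$.

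\emph{Step 4: a large coefficient.} For $a\in[0,1]$, let $N(a)$ be the maximum of $\ee^{-M}|H|$ on the disc of radius $\eta/4$ about $a$. Hadamard's three circles theorem, with radii $\eta/4$, $\eta/2$ and $\eta$, gives $N(a')\le N(a)^{1/2}$ whenever $|a-a'|\le\eta/4$. Since $N(1)\ge\ee^{-M}/2$, a bounded number of such steps gives $N(0)\ge\ee^{-KM}$.

By Cauchy's estimate, the coefficient of $\lambda^j$ in $H$ is at most $\ee^M\eta^{-j}$ in modulus. So on the disc $|\lambda|\le\eta/4$, the terms of degree above a large multiple of $M$ are negligible. Hence for some $j\le KM$, the coefficient of $\lambda^j$ has modulus at least $\ee^{-KM}$.

This coefficient is a sum of at most $(mn+1)^j$ integrals. In each of them, $F\ee^{-\ii\ell_{u_0}}$ is multiplied by $\prod_{e\in S}(P_e-1)$ for some set $S$ with $|S|\le j$, and possibly by $P_0-1$. Each such multiplier has norm at most $\exp(K\sqrt n\,L^5)$. Expanding in characters, we find a set $S$ and a balanced integer vector
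\[
u=\sum_{e\in S}k_e\chi_e+u',\qquad k_e\in\mathbb Z,\quad |k_e|\le K(1+z_e)L,\quad\|u'\|_1\le K\sqrt n\,L^5,
\]
such that
\[
(2\pi)^{-d}\Bigl|\int_\Omega F\,\ee^{-\ii\ell_{u_0+u}}\,dx\Bigr|\ge\Gamma(Z^\circ)\exp(-K\sqrt n\,L^5).
\]
By \eqref{eq:loc}, \eqref{eq:key} and \eqref{eq:dyadic}, the complement of $\Omega$ contributes at most $\ee^{-cn}\Gamma(Z^\circ)$ to \eqref{eq:inv}. So $p^\circ(u_0+u)$ satisfies the same lower bound, with a larger $K$.

\emph{Step 5: conclusion.} Since $|k_e|f'(z_e)\le KL$, we have $|\langle\gamma,u\rangle|\le K\sqrt n\,L^5$. By \eqref{eq:split},
\[
\log\T(\br+u)\ge\mathcal A(\br)-K\sqrt n\,L^5.
\]
Take for $J$ a sufficiently large multiple of $L$, rounded to an integer, so that $J\lfloor z_e/2\rfloor\ge k_e$ whenever $z_e\ge2$. Raising these $k_e$ to $J\lfloor z_e/2\rfloor$ does not decrease $\T$. The resulting margins are within $\ell^1$-distance $K\sqrt n\,L^5$ of $\br+J\bs$. The last bound in \eqref{eq:switch} completes the proof.
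\end{proof}

\begin{lemma}\label{lem:stable}
In the notation of Lemma~\ref{lem:near}, we have $\mathcal A(\br-\bs)\ge\mathcal A(\br)-K\sqrt n\,L^2$.
\end{lemma}

\begin{proof}
Let $Z'$ be the typical table of $\br-\bs$. Subtracting $\lfloor z_e/2\rfloor$ from $z_e$ for $e\in S$ gives a matrix with these margins, and $f(z)-f(z/2)\le1$. So $g(Z')\ge g(Z)-|S|$, and
\[
\sum_e\bigl[f(z_e)+f'(z_e)(z'_e-z_e)-f(z'_e)\bigr]=g(Z)-\langle\gamma,\bs\rangle-g(Z')\le|S|.
\]
Put $\delta_e:=(z'_e/z_e-1)^+$. Since $-f''(x)=1/(x(1+x))$, each summand is at least $c\min(\delta_e^2,1)$. In particular, at most $K|S|$ cells have $\delta_e>1$.

Change the conductances from those of $Z$ to those of $Z'$, first on the cells with $\delta_e\le1$. As a log-determinant, $\log\Delta$ is concave in the conductances. By \eqref{eq:kirch}, it increases by at most
\[
3\sum_{\delta_e\le1}\tau_e\delta_e\le K(\Lambda+|S|),
\]
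where $\tau_e$ refers to $Z$. Each remaining cell multiplies $\Delta$ by at most $n^K$, since $\Delta$ is affine in $w_e$ with nonnegative coefficients. The lemma follows from \eqref{eq:dyadic} and $|S|\le K\sqrt n\,L$.
\end{proof}

Put $\mathcal D(\br):=\mathcal A(\br)-\log\T(\br)$. The sequence $\T(\br+j\bs)$, $-1\le j\le J$, is positive, and it is log-concave by Theorem~\ref{thm:LY}. Hence
\[
(J+1)\log\T(\br)\ge J\log\T(\br-\bs)+\log\T(\br+J\bs).
\]
By the two lemmas,
\begin{equation}\label{eq:iter}
\mathcal D(\br)\le\frac J{J+1}\,\mathcal D(\br-\bs)+\frac{K\sqrt n\,L^6}{J+1},\qquad \|\bs\|_\infty\le\frac{Kn}{L^3}.
\end{equation}
Fix $J$ and $K$ for the class of $(\ve/2)$-linear margins. Starting from $\ve$-linear margins $\br$, apply \eqref{eq:iter} a total of $\lceil(J+1)L\rceil$ times. The margins move by $O(n/L)$ in each coordinate, so they stay in this class. The final margins satisfy $\mathcal D\le KnL$, by Theorem~\ref{thm:BLP} and $\Delta\ge c^d$. This value enters with a coefficient at most $1/n$. Therefore $\mathcal D(\br)\le KL+K\sqrt n\,L^6$, which is the lower bound.

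\subsection{Sharpness}\label{ss:sharp}
Fix a large integer $R$ and let $l:=\lfloor\sqrt n\rfloor$. Take one special row with sum $Rn$, and $n$ rows with sum $n+2l-R$. Take $l$ special columns with sum $2n$, and $n$ columns with sum $n$.

Let $z=O(\sqrt n)$ be the common value of the typical table on the $l$ cells where the special row meets the special columns. By the column sums, the entries in the ordinary rows tend to $2$ in the special columns and to $1$ in the others. By Lemma~\ref{lem:typ}(i), the remaining value $z'$ satisfies $f'(z')=f'(z)+\log(4/3)+o(1)$. As $lz+nz'=Rn$, this gives $z'\to3$ and $z\sim(R-3)\sqrt n$.

Now let $Z^\circ$ be obtained by replacing those $l$ entries by zeros. Let $D\sim6n$ be the total conductance at a special column in $Z^\circ$. The $l$ entries of $Y$ take the values $z+u_1,\dots,z+u_l$ with probability
\[
\prod_j\ee^{-f(z)-u_jf'(z)}\le\prod_j\frac{\ee^{|u_j|/z}}{\ee z}.
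\]
Apply Lemma~\ref{lem:llt}(iii) to $Z^\circ$, with $h$ supported on the special columns and $\|h\|_\infty\le n^{-2/5}$. Given these values, the probability that $Y$ has the right margins is at most
\[
\Gamma(Z^\circ)\,\ee^{o(l)}\prod_j\ee^{-I(u_j)},\qquad I(u):=\max_{|a|\le n^{-2/5}}\bigl(au-Da^2/2\bigr).
\]
Here $I(u)=u^2/(2D)$ for $|u|\le Dn^{-2/5}$, and $I(u)\ge n^{-2/5}|u|/2$ otherwise. Summing over the $u_j$, we get for large $n$
\[
p(0)\le\Gamma(Z^\circ)\Bigl(\frac{\sqrt{2\pi D}}{\ee z}\bigl(1+O(1/R)\bigr)\Bigr)^l,
\]
with an absolute implied constant.

In the network $Z^\circ$, the covariance matrix $\Sigma$ of the $\theta_e$ over the $l$ deleted cells has eigenvalue $1/D$ on vectors with sum zero. Its remaining eigenvalue is $O(l/n)$ by \eqref{eq:res}. Hence
\[
\frac{\Gamma(Z^\circ)}{\Gamma(Z)}=\det\bigl(I+z(1+z)\Sigma\bigr)^{1/2}\le n^{O(1)}\Bigl(\frac z{\sqrt D}\bigl(1+O(1/R)\bigr)\Bigr)^l.
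\]
Thus $p(0)/\Gamma(Z)\le n^{O(1)}\bigl(\sqrt{2\pi}/\ee+O(1/R)\bigr)^l$. Since $\sqrt{2\pi}<\ee$, for large $R$ we obtain $\log\T(\br)\le\mathcal A(\br)-c\sqrt n$. This completes the proof of Theorem~\ref{thm:all}. \qed

\section{Final remarks}

\subsection{}
Theorem~\ref{thm:main} leaves out only the case $k\asymp n$. There $z_2\le BCn/k$ is bounded, so the margins are smooth, and both \cite{BH} and Theorem~\ref{thm:BH} apply.

\subsection{}
Barvinok and Rudelson \cite{BR} showed that the Gaussian approximation gives the \emph{volume} of every transportation polytope within a factor $\ee^{O(m+n)}$. The exponents in \eqref{eq:BL} and the monotonicity behind \eqref{eq:tail} appear in their upper bound. What we add is that the resulting correction in \eqref{eq:key} is exactly the Edgeworth term $\nu$. This turns an inequality into convergence in $L^1$.

\subsection{}
We do not obtain a formula with relative error $o(1)$ for every sequence of linear margins. The obstacle is the factor $\ee^{K\Lambda}$ in Theorem~\ref{thm:BH}, which comes from cancellation in the Fourier integral. For $\ba=\bb$ listed in decreasing order, the proof of Corollary~\ref{cor:sym} gives $\tau_{ij}=O(1/\max(i,j))$, and so $\Lambda=O(\log n)$. It would be interesting to know whether the Barvinok--Hartigan formula holds up to a bounded factor for all such margins. We made no attempt to optimize the power of the logarithm in Theorem~\ref{thm:all}.

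\end{document}
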